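\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\re}{Re}

\title{Jacquet module and highest exponent of a Harish-Chandra module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that an irreducible Harish-Chandra module is determined by a single exponent of its Jacquet module up to the action of the real adjoint group, and by its restriction to a minimal parabolic up to isomorphism.
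\end{abstract}

\maketitle

\section{Introduction}
An irreducible finite-dimensional representation of a reductive group is determined by its highest weight, and also by its character on one Cartan subgroup.
For an irreducible Harish-Chandra module $V$, the natural substitute for the highest weight space is $V/\mf{n}V$, where $\mf{n}$ is the nilradical of a minimal parabolic subalgebra.
Casselman~\cite{Cas} proved that this space is non-zero.
It records the principal series into which $V$ embeds, and the Jacquet module built from it governs the matrix coefficients of $V$ at infinity.

However, the classification of irreducible modules uses more than these data.
Langlands~\cite{Lan} uses an exponent to pass to a tempered representation, but tempered representations are then separated by other means.
Likewise, the Jacquet module sees the character only on a maximally split Cartan subgroup~\cite{HS}, while the linear independence of characters~\cite{HC56} and its algebraic version~\cite[Theorem~5.11]{Jan} use all Cartan subgroups.
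So one may ask whether $V$ is determined by its Jacquet module, or even by $V/\mf{n}V$.
In real rank one these objects were computed by Collingwood~\cite{Col}.
To our knowledge the question has been open in general, and we answer it here.

The analogous question for affine Hecke algebras was solved by Evens-Mirkovi\'c~\cite{EM} for equal parameters, and more generally by Barbasch-Ciubotaru, Antor-Okada and Mackie (see \cite{Mac} and the references there).
Following \cite{EM}, we first reduce to tempered representations.
At that point they apply the Iwahori-Matsumoto involution, which is not available for Harish-Chandra modules.
We use primitive ideals instead.

To formulate the results, let $G$ be the group of real points of a connected reductive group over $\R$, and $G_{\mathrm{ad}}$ the group of real points of its adjoint group.
Let $\theta$ be a Cartan involution, $K = G^\theta$, and $P = MAN$ a minimal parabolic subgroup with $\theta$-stable $MA$.
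German letters stand for complexified Lie algebras, and the subscript $0$ indicates real ones.
Let $\Pi$ be the set of simple restricted roots, $W$ the little Weyl group, and $P_\Theta = L_\Theta N_\Theta$ the standard parabolic subgroup attached to $\Theta\subset\Pi$.

The group $F = \Hom(\Z\Pi,\{\pm1\})$ acts on $G$: an element $f$ is trivial on $MA$ and is the scalar $f(\alpha)$ on the root space of $\alpha$.
The twist $V^f$ has the same $\mf{n}$-homology as $V$, so one cannot hope to separate $V$ from $V^f$ by it.
For $SL_2(\R)$, this twist exchanges the holomorphic and anti-holomorphic discrete series.
If $G\to G_{\mathrm{ad}}$ is surjective, then always $V^f\simeq V$.
This is the case for adjoint groups, complex groups and $GL_n(\R)$.

An \emph{exponent} of $V$ is a composition factor $\eta = \sigma\otimes e^\nu$ of the $MA$-module $V/\mf{n}V\otimes e^{-\rho}$.
Write $E(V)$ for the set of exponents.
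Fix a $W$-invariant inner product on $\mf{a}_0^*$.
Let $x(\eta)$ be the point of the closed anti-dominant chamber nearest to $\re\nu$, and $\Theta$ the set of simple roots orthogonal to $x(\eta)$.
Then $\eta$ defines an irreducible lowest weight module of $\mf{l}_\Theta$ (see Section~\ref{sec:highest}).
Let $d(\eta)$ be the Gelfand-Kirillov dimension of the quotient of $U(\mf{l}_\Theta)$ by its annihilator.
We call $(|x(\eta)|,d(\eta))$ the \emph{height} of $\eta$, and order heights lexicographically.
An element of $E(V)$ of maximal height is a \emph{highest exponent} of $V$.

\begin{thm}\label{thm:highest}
If two irreducible Harish-Chandra modules $V$ and $V'$ have a highest exponent in common, then $V'\simeq V^f$ for some $f\in F$.
\end{thm}

\begin{cor}\label{cor:independent}
Let $V,V'$ be irreducible.
Then $E(V) = E(V')$ if and only if $V'\simeq V^f$ for some $f\in F$.
As $V$ runs over representatives of the $F$-orbits of irreducible modules, the characters of the $MA$-modules $V/\mf{n}V$ are linearly independent.
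\end{cor}

The next theorem treats characters.
Let $R(G)$ be the Grothendieck group of Harish-Chandra modules, $\ch_Y$ the global character of $Y\in R(G)$, and $\chi(Y) = \sum_i(-1)^i[H_i(\mf{n},Y)\otimes e^{-\rho}]$.
The class $\chi(V)$ and the formal character of the Jacquet module of $V$ determine each other~\cite{HS}.
So we obtain the kernel of the Jacquet functor on $R(G)$.

\begin{thm}\label{thm:kernel}
For $Y\in R(G)$, the following are equivalent.
\begin{enumerate}
\item The function $\ch_Y$ vanishes on the regular elements of a maximally split Cartan subgroup.
\item We have $\chi(Y) = 0$.
\item The element $Y$ is a $\Z$-linear combination of elements $[V] - [V^f]$.
\end{enumerate}
\end{thm}

In particular, the irreducible characters of an adjoint group are linearly independent on a single Cartan subgroup.
Finally, the ambiguity by $F$ disappears if we keep the whole action of $\mf{p}$.

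\begin{thm}\label{thm:restriction}
If two Harish-Chandra modules are isomorphic as $(\mf{p},M)$-modules, then they have the same composition factors with the same multiplicities.
\end{thm}

The paper is organized as follows.
Section~\ref{sec:Jacquet} collects the facts on $\mf{n}$-homology which we need.
In Section~\ref{sec:highest} we describe the highest exponents in terms of Langlands data.
Theorem~\ref{thm:highest} and its corollary are proved in Section~\ref{sec:tempered}.
Theorems~\ref{thm:kernel} and \ref{thm:restriction} are proved in Sections~\ref{sec:elliptic} and \ref{sec:restriction}, which are independent of Sections~\ref{sec:highest} and \ref{sec:tempered}.

\section{The Jacquet functors}\label{sec:Jacquet}
A Harish-Chandra module means a $(\mf{g},K)$-module of finite length.
Each $L = L_\Theta$ is a group of the same kind as $G$, and we mark the objects attached to it by the superscript $L$.
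Let $\mf{a}_\Theta\subset\mf{a}$ be the common kernel of $\Theta$, and $\Ind_\Theta$ the normalized induction from $P_\Theta$.
Put
\[
	r^i_\Theta(V) = H_i(\mf{n}_\Theta,V)\otimes e^{-\rho_\Theta},\qquad r_\Theta = r^0_\Theta,\qquad \chi_\Theta(V) = \sum_i(-1)^i[r^i_\Theta(V)].
\]
Thus $\chi = \chi_\emptyset$.
Let $D_G$ be the Weyl discriminant.
We use the following results.
\begin{enumerate}
\renewcommand{\theenumi}{J\arabic{enumi}}
\item\label{J1} Each $r^i_\Theta(V)$ is a Harish-Chandra module of $L$, and $r_\Theta$ is left adjoint to $\Ind_\Theta$.
We have $r^L_\emptyset\circ r_\Theta = r_\emptyset$ and $\chi^L\circ\chi_\Theta = \chi$ \cite[Sections~2, 4]{HS}.
\item\label{J2} We have $\bigcap_k\mf{n}^kV = 0$ (\cite{Cas}, \cite[Chapter~4]{Wal}).
\item\label{J3} For $i > 0$, each $\mf{a}_\Theta$-weight of $r^i_\Theta(V)$ is an $\mf{a}_\Theta$-weight of $r_\Theta(V)$ plus a non-empty sum of weights of $\mf{n}_\Theta$ \cite[Proposition~2.32]{HS}.
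\item\label{J4} If $V$ has a generalized infinitesimal character and $\eta$ occurs in $r^i_\emptyset(V)$, then $\Ind_\emptyset\eta$ has the same infinitesimal character \cite{CO}.
\item\label{J5} If $h\in L$ is regular in $G$ and all eigenvalues of $\Ad(h)$ on $\mf{n}_\Theta$ have absolute value less than $1$, then $|D_G(h)|^{1/2}\ch_V(h) = |D_L(h)|^{1/2}\ch_{\chi_\Theta(V)}(h)$ \cite[Theorem~3.6]{HS}.
\end{enumerate}
Every composition factor of a finite-dimensional $MA$-module is a quotient of it.
Hence $\eta\in E(V)$ if and only if $\Hom(V,\Ind_\emptyset\eta)\ne0$.

Fix a Cartan subgroup $H^s$ of $MA$.
Put $W^\Theta = \{w\in W\mid w\Theta > 0\}$.

\begin{lem}\label{lem:chi}
\begin{enumerate}
\item For $\sigma\otimes e^\nu\in E(V)$, some $\sigma'\otimes e^{\nu'}$ with $\nu - \nu'\in\Z_{\ge0}\Pi$ has a non-zero coefficient in $\chi(V)$.
In particular, $\chi(V)\ne0$ if $V\ne0$.
\item For $Y\in R(G)$, we have $\chi(Y) = 0$ if and only if $\ch_Y$ vanishes on the regular elements of $H^s$.
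\item We have $\chi(\Ind_\Theta\pi) = \sum_{w\in W^\Theta}w\chi^L(\pi)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1)
Among the exponents $\sigma'\otimes e^{\nu'}$ of $V$ with $\nu - \nu'\in\Z_{\ge0}\Pi$, choose one with minimal $\nu'$.
By (\ref{J3}) it does not occur in $r^i_\emptyset(V)$ for $i > 0$.
The last assertion follows from (\ref{J2}).

(2)
Let $A^-$ be the open negative chamber.
Almost every element of $H^s$ is conjugate to an element of $H^s\cap MA^-$, and a virtual character of $MA$ is determined by its values on this set.
So we can apply (\ref{J5}).

(3)
By the formula for induced characters, the value of $|D_G|^{1/2}\ch_{\Ind_\Theta\pi}$ at a regular $h\in H^s$ is the sum of the values of $|D_L|^{1/2}\ch_\pi$ at $w^{-1}h$ for $w\in W^\Theta$.
If $h\in MA^-$, then $w^{-1}h$ lies in the corresponding set for $L$.
Apply (\ref{J5}) to $G$ and to $L$.
\end{proof}

The group $F$ is the $2$-torsion subgroup of a maximal split torus of $G_{\mathrm{ad}}$, so $G_{\mathrm{ad}} = F\Ad(G)$ \cite[14.4]{BT}.
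Hence $F$ and $G_{\mathrm{ad}}$ have the same orbits on irreducible characters.
The restriction $F\to F^L$ is surjective, and twisting commutes with $\Ind_\Theta$ and $r^i_\Theta$.

For a $\theta$-stable Cartan subgroup $H$, let $\Delta_i$ be the set of imaginary roots and $W_i$ its Weyl group.
Let $\varepsilon\colon\Z\Delta_i\to\Z/2\Z$ be the homomorphism which is $0$ on compact roots and $1$ on non-compact roots.
For $\alpha,\beta\in\Delta_i$ we have
\begin{equation}\label{eq:grading}
	\varepsilon(s_\beta\alpha) = \varepsilon(\alpha) + \langle\alpha,\beta^\vee\rangle\varepsilon(\beta).
\end{equation}
The following lemma is well known.

\begin{lem}\label{lem:realize}
If $w\in W_i$ preserves $\varepsilon$, then its action on $H$ is induced by an element of $G_{\mathrm{ad}}$.
\end{lem}
\begin{proof}
Let $\mathbf{L}$ be the centralizer of the split part of $H$ in the algebraic adjoint group.
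Its root system is $\Delta_i$.
On the adjoint group $\mathbf{L}_{\mathrm{ad}}$, the Cartan involution is conjugation by the element $t$ of the maximal torus with $\alpha(t) = (-1)^{\varepsilon(\alpha)}$.
A representative of $w$ in the compact real form commutes with $t$, so it belongs to $\mathbf{L}_{\mathrm{ad}}(\R)$.
The character group of the center of $\mathbf{L}$ has a Galois-stable basis, given by the simple roots outside $\mathbf{L}$.
Hence the center has trivial $H^1$, and the representative lifts to $\mathbf{L}(\R)\subset G_{\mathrm{ad}}$.
\end{proof}

\section{Highest exponents}\label{sec:highest}
Let $\eta$ be an irreducible finite-dimensional representation of $MA$.
Since $M$ is generated by its center and its identity component, $\eta$ is irreducible under $\mf{m}\oplus\mf{a}$.
Let $S(\eta)$ be the irreducible quotient of $U(\mf{g})\otimes_{U(\mf{p})}(\eta\otimes e^\rho)^*$, and put $I(\eta) = \Ann S(\eta)^*$.
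This is a primitive ideal of $U(\mf{g})$, being the annihilator of the lowest weight module dual to $S(\eta)$.

\begin{lem}\label{lem:annihilator}
Let $V$ be irreducible.
Then $\Ann V\subset I(\eta)$ for all $\eta\in E(V)$, and equality holds for some $\eta\in E(V)$.
\end{lem}
\begin{proof}
If $\eta\in E(V)$, then $(\eta\otimes e^\rho)^*$ embeds in $(V/\mf{n}V)^* = (V^*)^{\mf{n}}$.
It generates a highest weight submodule of $V^*$ with quotient $S(\eta)$.
This gives the inclusion.

This submodule has finite length, so it contains an irreducible submodule $S$.
Since $S^{\mf{n}}\subset(V/\mf{n}V)^*$, we have $S\simeq S(\eta')$ for some $\eta'\in E(V)$.
The natural map $V\to S^*$ is non-zero and kills $I(\eta')V$.
The group $K$ acts on $\mf{g}$ by inner automorphisms, so it preserves every ideal of $U(\mf{g})$.
Hence $I(\eta')V$ is a proper $(\mf{g},K)$-submodule of $V$, and it is zero.
\end{proof}

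Let $C\subset\mf{a}_0^*$ be the closed anti-dominant chamber.
For $\eta = \sigma\otimes e^\nu$, the point $x = x(\eta)$ is characterized by
\[
	x\in C,\qquad \re\nu - x\in\R_{\ge0}\Pi,\qquad\langle\re\nu - x,x\rangle = 0.
\]
The number $d(\eta)$ of the introduction is the Gelfand-Kirillov dimension of $U(\mf{l})/I^L(\eta)$, where $L = L_\Theta$ and $\Theta = \Pi\cap x^\perp$.

We recall the Langlands classification (\cite{Lan}, \cite[Chapter~5]{Wal}).
To an irreducible $V$ it attaches $x\in C$, the set $\Theta = \Pi\cap x^\perp$ and an irreducible Harish-Chandra module $\pi$ of $L = L_\Theta$ such that $\pi\otimes e^{-x}$ is tempered.
The module $V$ is the unique irreducible submodule of $\Ind_\Theta\pi$.
It is also a quotient of the module $X$ induced from the opposite parabolic subgroup, and $[X] = [\Ind_\Theta\pi]$.
By temperedness, each $\sigma\otimes e^\nu\in E^L(\pi)$ satisfies
\begin{equation}\label{eq:tempered}
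	\re\nu\in x + \R_{\ge0}\Theta.
\end{equation}
By (\ref{J3}), the same holds for the constituents of $\chi^L(\pi)$.
The next lemma is a form of Langlands' result on the extremal exponents of $V$.
We include a proof.

\begin{lem}\label{lem:Langlands}
For $\eta\in E(V)$ we have $|x(\eta)|\le|x|$.
The set of $\eta\in E(V)$ for which equality holds is $E^L(\pi)$, and they satisfy $x(\eta) = x$.
\end{lem}
\begin{proof}
Let $\eta = \sigma\otimes e^\nu\in E(X)$; note that $E(V)\subset E(X)$.
By Lemma~\ref{lem:chi} (1), (3) and \eqref{eq:tempered}, we have $\re\nu\in wx + \R_{\ge0}\Pi$ for some $w\in W$.
Hence
\begin{equation}\label{eq:bound}
	\langle\re\nu,z\rangle\le\langle wx,z\rangle\le|x||z|\qquad(z\in C).
\end{equation}
For $z = x(\eta)$ the left hand side is $|z|^2$, so $|x(\eta)|\le|x|$.
If equality holds, then $x(\eta) = wx$.
Both $x(\eta)$ and $x$ lie in $C$, so in that case $x(\eta) = x$ and $\re\nu\in x + \R\Theta$.

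For a Harish-Chandra module $Z$, let $U^i(Z)$ be the direct summand of $r^i_\Theta(Z)$ on which the weights of $\mf{a}_\Theta$ have real part $x$.
By (\ref{J1}), $E^L(U^0(Z))$ consists of the exponents of $Z$ with $\re\nu\in x + \R\Theta$.
In view of \eqref{eq:tempered}, it remains to prove $U^0(V)\simeq\pi$.

We have surjections $U^0(X)\to U^0(V)\to\pi$.
The roots in $\mf{n}_\Theta$ pair negatively with $x$.
So (\ref{J3}) and \eqref{eq:bound} with $z = x$ give $U^i(X) = 0$ for $i > 0$.
Therefore $\chi^L(U^0(X))$ is the part of $\chi(X)$ with $\re\nu\in x + \R\Theta$.
Suppose that $w(x + y)\in x + \R\Theta$ with $w\in W^\Theta$ and $y\in\R_{\ge0}\Theta$.
Pairing with $x$, we get $|x|^2\le\langle wx,x\rangle$.
Thus $wx = x$, and $w = 1$.
By Lemma~\ref{lem:chi} (3), we obtain $\chi^L(U^0(X)) = \chi^L(\pi)$.
The kernel of $U^0(X)\to\pi$ is then zero by Lemma~\ref{lem:chi} (1).
\end{proof}

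\begin{prop}\label{prop:highest}
The highest exponents of $V$ are the elements $\eta\in E^L(\pi)$ such that $I^L(\eta) = \Ann\pi$.
\end{prop}
\begin{proof}
If $I\subsetneq I'$ are primitive ideals, then $U(\mf{l})/I'$ has smaller Gelfand-Kirillov dimension than $U(\mf{l})/I$ \cite{BK}.
So the assertion follows from Lemma~\ref{lem:Langlands} and from Lemma~\ref{lem:annihilator} applied to $\pi$.
\end{proof}

\section{Tempered representations}\label{sec:tempered}
In this section we prove the following proposition, and deduce Theorem~\ref{thm:highest} from it.

\begin{prop}\label{prop:tempered}
Let $\pi$ and $\pi'$ be tempered composition factors of one principal series $\Ind_\emptyset\eta$.
If $\Ann\pi = \Ann\pi'$, then $\pi'\simeq\pi^f$ for some $f\in F$.
\end{prop}

\begin{lem}\label{lem:packet}
All tempered composition factors of $\Ind_\emptyset\eta$ lie in one $L$-packet.
\end{lem}
\begin{proof}
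Adams-Barbasch-Vogan identify the $L$-parameters with the orbits of the dual group on a disjoint union of smooth connected varieties \cite[Chapter~6]{ABV}.
The orbits of the composition factors of a standard module lie in the same component as the orbit of that standard module \cite[Corollary~1.25]{ABV}.
The orbit of a tempered parameter is open and dense in its component (\cite[Proposition~22.9]{ABV}, see \cite[Proposition~7.6]{Ara}).

Replacing $\eta = \sigma\otimes e^\nu$ by a $W$-conjugate does not change the composition factors, so we may assume that $\re\nu$ is dominant.
Then $\Ind_\emptyset\eta$ is a direct sum of standard modules which have the same $L$-parameter.
Hence all composition factors belong to one component, and it has only one dense orbit.
\end{proof}

We recall the parameters for the members of an $L$-packet.
A \emph{limit character} is a triple $\Gamma = (H,\gamma,\Psi_i)$.
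Here $H$ is a $\theta$-stable Cartan subgroup, $\Psi_i\subset\Delta_i$ is a positive system, and $\gamma$ is a genuine character of the double cover of $H$ defined by the half sum of $\Psi_i$.
The differential $\lambda = d\gamma$ is required to be dominant for $\Psi_i$.
One calls $\Gamma$ \emph{final} if $\lambda$ is orthogonal neither to a compact simple root of $\Psi_i$ nor to a real root satisfying the parity condition.
The parity condition for $\alpha$ compares $(-1)^{\langle\lambda,\alpha^\vee\rangle}$ with the value at $\alpha^\vee(-1)$ of a $\rho$-shift of $\gamma$.
It is unchanged if we pass to $\Gamma\xi = (H,\gamma\xi,\Psi_i)$ for an algebraic character $\xi$.
The system $\Delta(\lambda)$ of integral roots contains $\Delta_i$.
\begin{enumerate}
\renewcommand{\theenumi}{T\arabic{enumi}}
\item\label{T1} A final $\Gamma$ defines a standard module $X(\Gamma)$ with a unique irreducible quotient $\overline{X}(\Gamma)$.
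This gives a $G_{\mathrm{ad}}$-equivariant bijection between $G$-conjugacy classes of final limit characters and irreducible modules.
The module $\overline{X}(\Gamma)$ is tempered if and only if $\gamma$ is unitary, and then $X(\Gamma)$ is irreducible (\cite{KZ}, \cite[Chapter~11]{ABV}).
\item\label{T2} Each representation of $G$ in the $L$-packet of $\overline{X}(\Gamma)$ is $\overline{X}(w\Gamma)$ for some $w\in W_i$ such that $w\Gamma$ is final (\cite[Chapters~12, 13]{ABV}, after Shelstad~\cite{She}).
\item\label{T3} Assume that $\lambda$ is regular, and take the positive system of $\Delta(\lambda)$ for which it is dominant.
The $\tau$-invariant of $\overline{X}(\Gamma)$ consists of the simple roots $\alpha$ which are compact imaginary, or complex with $\theta\alpha < 0$, or real satisfying the parity condition \cite[Theorem~8.5.18]{V81}.
\item\label{T4} Assume that $\lambda + \xi$ is regular, and that $\lambda$ and $\lambda + \xi$ are dominant for one positive system of $\Delta(\lambda)$ containing $\Psi_i$.
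The translation functor $T$ from $\lambda + \xi$ to $\lambda$ is exact, and $[TX(\Gamma\xi)] = [X(\Gamma)]$.
For an irreducible $Z$, we have $TZ\ne0$ if and only if no root in its $\tau$-invariant is orthogonal to $\lambda$ \cite[Chapter~7]{V81}.
If $TZ\ne0$, then $\Ann TZ$ determines $\Ann Z$, and hence the $\tau$-invariant of $Z$ (\cite{BJ}, \cite[Kapitel~5]{Jtz}).
\item\label{T5} Assume that $\lambda$ is regular.
The complex semisimple Lie algebra with root system $\Delta(\lambda)^\vee$ has an involution which acts by $-\theta$ on the roots, and for which the coroot of a real root $\alpha$ is non-compact if and only if $\alpha$ satisfies the parity condition \cite{V82}.
\end{enumerate}

Fix a final $\Gamma$ with unitary $\gamma$, and put $\lambda_0 = (\lambda + \theta\lambda)/2$.
For each root $\alpha$, the real part of $\langle\lambda,\alpha^\vee\rangle$ is $\langle\lambda_0,\alpha^\vee\rangle$, and its complex conjugate is $\langle\lambda,\theta\alpha^\vee\rangle$.
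Hence $\Delta(\lambda)$ is $\theta$-stable.
A real integral root is orthogonal to $\lambda$, so it does not satisfy the parity condition.

Take a $\theta$-fixed real weight $u$ very close to $\lambda_0$, which is positive on the coroots of $\Psi_i$ and is orthogonal only to the real roots.
Let $\Psi$ be a positive system of all roots for which $u$ is dominant.
Then $\Psi\supset\Psi_i$, the weight $\lambda_0$ is dominant for $\Psi$, and $\theta$ preserves the set of non-real roots in $\Psi$.
Let $B$ be the set of simple roots of $\Psi\cap\Delta(\lambda)$.

\begin{lem}\label{lem:grading}
Let $w\in W_i$.
If $\varepsilon(w\beta) = \varepsilon(\beta)$ for all $\beta\in B\cap\Delta_i$, then $w$ preserves $\varepsilon$.
\end{lem}
\begin{proof}
By \eqref{eq:grading} and induction on the length of $w$, there is $\kappa\in\Z\Delta_i^\vee$ such that $\varepsilon(w\alpha) - \varepsilon(\alpha)\equiv\langle\alpha,\kappa\rangle\pmod 2$ for all $\alpha\in\Delta_i$.

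Consider the simply connected complex semisimple group with root system $\Delta(\lambda)^\vee$.
The cocharacter lattice of its maximal torus is $\Z\Delta(\lambda)$, and $\kappa$ is a character of this torus.
Applying (\ref{T5}) to a regular $\Gamma\xi$, we get a real form $G'$ with a Cartan subgroup $H'$ on which the Cartan involution is $-\theta$.
The real roots of $H'$ are the elements of $\Delta_i^\vee$.
There is no non-compact imaginary root, so $H'$ is maximally split.
The weight $u$ defines a minimal parabolic subgroup $P'\supset H'$, whose simple restricted roots are restrictions of elements of $B^\vee$.

The group of real points of a simply connected group is connected.
Hence the map $\pi_1(G'/P')\to\pi_0(P') = \pi_0(H')$ is surjective.
Its source is generated by the closures of the one-dimensional Bruhat cells \cite{Wig}.
Such a cell comes from a simple restricted root of multiplicity one.
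The root above it is then real and simple, so it is $\beta^\vee$ for some $\beta\in B\cap\Delta_i$.
By a computation in $SL_2(\R)$, the image of this loop in $\pi_0(H')$ is the class of $\beta(-1)$.
So these classes generate $\pi_0(H')$.

Since $\kappa$ is a sum of real roots of $H'$, it is real-valued on $H'$, and its sign is a character of $\pi_0(H')$.
For $\alpha\in\Delta_i$, the value of this character at $\alpha(-1)$ is $(-1)^{\langle\alpha,\kappa\rangle}$.
By the assumption it is trivial on the generators.
Hence $\langle\alpha,\kappa\rangle$ is even for all $\alpha\in\Delta_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tempered}]
By Lemma~\ref{lem:packet}, (\ref{T1}) and (\ref{T2}), we can write $\pi = X(\Gamma)$ and $\pi' = X(w\Gamma)$, where $w\in W_i$ and both limit characters are final and unitary.
Take $\Psi$ and $B$ as above.
Since $w$ commutes with $\theta$, the system $w\Psi$ has the same properties for $w\Gamma$.
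Let $\xi$ be an algebraic character which is strictly dominant for $\Psi$.
Then $\lambda + \xi$ is regular.
Put $Z = \overline{X}(\Gamma\xi)$ and $Z' = \overline{X}(w(\Gamma\xi))$.

By (\ref{T3}) and the choice of $\Psi$, the $\tau$-invariant of $Z$ is the set of compact roots in $B\cap\Delta_i$.
These are simple in $\Psi_i$, so none of them is orthogonal to $\lambda$.
By (\ref{T4}), $TZ$ is a non-zero quotient of $TX(\Gamma\xi)$, and the latter has the class of $\pi$.
Hence $TZ\simeq\pi$.

In the same way $TZ'\simeq\pi'$, with the same functor $T$.
Under the canonical identification of $wB$ with $B$, the $\tau$-invariant of $Z'$ is the set of $\beta\in B\cap\Delta_i$ such that $w\beta$ is compact.
As $\Ann\pi = \Ann\pi'$, the two $\tau$-invariants coincide by (\ref{T4}).
Lemma~\ref{lem:grading} shows that $w$ preserves $\varepsilon$.
By Lemma~\ref{lem:realize}, $w\Gamma$ is conjugate to $\Gamma$ under $G_{\mathrm{ad}}$.
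The proposition follows from (\ref{T1}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:highest}]
Let $\eta$ be a common highest exponent, and let $(x,\Theta,\pi)$ and $(x',\Theta',\pi')$ be the Langlands data of $V$ and $V'$.
By Lemma~\ref{lem:Langlands} we have $x = x(\eta) = x'$, so $\Theta = \Theta'$.
By Proposition~\ref{prop:highest}, both $\pi$ and $\pi'$ embed in $\Ind^L_\emptyset\eta$, and both have the annihilator $I^L(\eta)$.
Apply Proposition~\ref{prop:tempered} to $\pi\otimes e^{-x}$ and $\pi'\otimes e^{-x}$.
Since $F\to F^L$ is surjective, we get $\pi'\simeq\pi^f$ for some $f\in F$.
Then $V'$ and $V^f$ are both the unique irreducible submodule of $\Ind_\Theta\pi'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:independent}]
The first assertion is immediate from the theorem.
For the second, consider a non-trivial linear relation.
Among the exponents of the modules appearing in it, take $\eta$ of maximal height.
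It is a highest exponent of each of these modules in which it occurs.
By the theorem it occurs in exactly one of them, which is a contradiction.
\end{proof}

\section{Characters supported on the elliptic set}\label{sec:elliptic}
If $G$ has a Cartan subgroup which is compact modulo the center $Z_G$, we write it as $Z_G\exp\mf{t}_0$ with $\mf{t}_0\subset\mf{k}_0\cap[\mf{g}_0,\mf{g}_0]$.
For $Y\in R(G)$, $z\in Z_G\cap K$ and $X\in\mf{t}_0$, put
\[
	\varphi(X) = \ch_Y(z\exp X)\prod_{\alpha > 0}(e^{\alpha(X)/2} - e^{-\alpha(X)/2}).
\]
Assume that $Y$ has an infinitesimal character.
We use the following theorems of Harish-Chandra (\cite{HC65}, see also \cite{Hir} and \cite[Chapters~X, XI]{Kna}).
The character $\ch_Y$ is a locally integrable function.
The function $\varphi$ extends analytically to $\mf{t}_0$, and it is an eigenfunction of the Laplacian of $\mf{t}\cap\mf{g}'$ for each simple ideal $\mf{g}'$ of $\mf{g}$.
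Finally, let $\beta$ be a non-compact root.
At a general point of $\ker\beta$ near $0$, the normal derivative of $\varphi$ is a constant multiple of that of the corresponding function on the Cayley transform of $\mf{t}_0$ through $\beta$ (the matching condition).

\begin{lem}\label{lem:elliptic}
Let $Y\in R(G)$ be a non-zero element with an infinitesimal character, such that $\chi_\Theta(Y) = 0$ for all $\Theta\subsetneq\Pi$.
\begin{enumerate}
\item The group $G$ has a Cartan subgroup which is compact modulo $Z_G$, and $\varphi\ne0$ for some $z$.
\item We have $\varphi\circ s_\beta = \varphi$ for each non-compact root $\beta$.
\item If $\beta$ is non-compact, then $\langle\alpha,\beta^\vee\rangle$ is even for every root $\alpha$.
Each non-compact simple ideal of $\mf{g}_0$ is isomorphic to $\mf{so}(2n,1)$ for some $n\ge1$.
\end{enumerate}
\end{lem}
\begin{proof}
(1)
Let $h$ be a regular element whose hyperbolic part is not central.
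After conjugation, the hyperbolic part lies in the closure of $A^-$.
Its centralizer is a proper Levi subgroup $L_\Theta$, and $h$ satisfies the assumption of (\ref{J5}).
Hence $\ch_Y(h) = 0$.
Since $\ch_Y\ne0$, it is non-zero on a Cartan subgroup which is compact modulo $Z_G$.
The group $Z_G\cap A$ acts on the constituents of $Y$ by one character, so we can take $z$ in $Z_G\cap K$.

(2)
By the proof of (1), $\ch_Y$ vanishes on the Cayley transform through $\beta$.
So the normal derivative of $\varphi$ vanishes on $\ker\beta$.
Thus $\varphi - \varphi\circ s_\beta$ is an analytic eigenfunction of the Laplacian with zero Cauchy data on $\ker\beta$, and it is zero.

(3)
For a compact root $\alpha$, the reflection $s_\alpha$ is realized in $G$, so $\varphi\circ s_\alpha = -\varphi$.
Together with (2), this shows that the Weyl group of $(\mf{g},\mf{t})$ acts on $\C\varphi$ by a character, and that a compact root is never conjugate to a non-compact root.
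The first assertion now follows from \eqref{eq:grading}.
A root $\beta$ with this property is a short root in a component of type $B_n$, $n\ge1$.
So all long roots of that component are compact, and hence all its short roots are non-compact.
This is the grading of $\mf{so}(2n,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
The conditions (1) and (2) are equivalent by Lemma~\ref{lem:chi} (2).
Since $F$ acts trivially on $MA$, (3) implies (2).

We claim that an $F$-invariant $Y$ with $\chi(Y) = 0$ is zero, and prove this by induction on $\#\Pi$.
It is clear if $\Pi = \emptyset$, so let $\Pi\ne\emptyset$.
By (\ref{J4}), we may assume that $Y$ has an infinitesimal character.
For $\Theta\subsetneq\Pi$, the element $\chi_\Theta(Y)$ is $F^L$-invariant and is killed by $\chi^L$.
So it is zero by the inductive hypothesis.
Suppose that $Y\ne0$, and take $\varphi\ne0$ as in Lemma~\ref{lem:elliptic}.
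As $\Pi\ne\emptyset$, there is a non-compact root $\beta$.
By Lemma~\ref{lem:elliptic} (3) and \eqref{eq:grading}, $s_\beta$ preserves $\varepsilon$.
By Lemma~\ref{lem:realize}, it is induced by an element of $G_{\mathrm{ad}}$.
This element fixes $z$ and $\ch_Y$, so $\varphi\circ s_\beta = -\varphi$.
This contradicts Lemma~\ref{lem:elliptic} (2), and the claim is proved.

Now let $Y$ be any element with $\chi(Y) = 0$.
By the claim, $\sum_{f\in F}Y^f = 0$.
This means that the coefficients of $Y$ have sum zero on each $F$-orbit of irreducible modules, which is (3).
\end{proof}

\section{Restriction to a minimal parabolic}\label{sec:restriction}
For a Harish-Chandra module $V$, let $V_\lambda$ be its direct summand with generalized infinitesimal character $\lambda$.

\begin{lem}\label{lem:primary}
If $V\simeq V'$ as $(\mf{p},M)$-modules, then $V_\lambda\simeq V'_\lambda$ as $(\mf{p},M)$-modules.
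\end{lem}
\begin{proof}
First we show that a $\mf{p}$-endomorphism $g$ of a Harish-Chandra module $Z$ with $g(Z)\subset\mf{n}Z$ is nilpotent.
Take $k$ such that $Z/\mf{n}Z$ and $\mf{n}^lZ/\mf{n}^{l + 1}Z$ have no $\mf{a}$-weight in common for any $l\ge k$.
If $g^k\ne0$, then by (\ref{J2}) there is a largest $l\ge k$ with $g^k(Z)\subset\mf{n}^lZ$.
Then $g^k$ induces a non-zero $\mf{a}$-homomorphism $Z/\mf{n}Z\to\mf{n}^lZ/\mf{n}^{l + 1}Z$, which is impossible.

Let $a\colon V_\lambda\to V'_\lambda$ and $b\colon V'_\lambda\to V_\lambda$ be the components of an isomorphism and of its inverse.
By (\ref{J4}), the induced isomorphism $V/\mf{n}V\to V'/\mf{n}V'$ respects the decomposition by $\lambda$.
Hence $ba - 1$ and $ab - 1$ are zero on $\mf{n}$-coinvariants, so they are nilpotent.
Therefore $a$ is an isomorphism.
\end{proof}

Assume now that the non-compact simple ideals of $\mf{g}_0$ are $\mf{g}_{j,0}\simeq\mf{so}(2n_j,1)$ for $1\le j\le m$.
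Let $\mf{s}_j$ be the $(-1)$-eigenspace of $\theta$ in $\mf{g}_j$, and $\mathcal{N}_j\subset\mf{s}_j\simeq\mf{s}_j^*$ the cone of isotropic vectors.
The nilpotent cone in $(\mf{g}/\mf{k})^*$ is $\mathcal{N} = \prod_j\mathcal{N}_j$.
Put $\delta_j(k) = \det(1 - \Ad(k)|_{\mf{s}_j})$ for $k\in K$.

\begin{lem}\label{lem:K-character}
Under this assumption, let $V\simeq V'$ as $(\mf{p},M)$-modules and put $Y = [V] - [V']$.
Then there are virtual characters $p_1,\dots,p_m$ of finite-dimensional representations of $K$ such that
\[
	\delta_1\cdots\delta_m\ch_Y = \delta_1p_1 + \dots + \delta_mp_m
\]
on the set of elements of $K$ which are regular in $G$.
\end{lem}
\begin{proof}
The smooth variety $\mathcal{N}^\circ = \prod_j(\mathcal{N}_j\setminus\{0\})$ is a finite union of open $K_\C$-orbits.
Each orbit contains a point $\zeta = \sum_j(X_j + \sqrt{-1}X'_j)$, where $X_j\in\mf{a}_0\cap\mf{s}_j$ and $X'_j\in\mf{s}_{j,0}$ are orthogonal and have the same length.
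Choose the lengths so that $\zeta$ and $\overline{\zeta}$ are the nilpotent members of an $\mf{sl}_2$-triple.
The centralizer of this triple in $K_\C$ is a Levi factor of the stabilizer of $\zeta$, and it is the complexification of the stabilizer $K_\zeta$ in $K$.
Hence the Grothendieck group of $K_\C$-equivariant coherent sheaves on $\mathcal{N}^\circ$ is the direct sum of the representation rings $R(K_\zeta)$, with one $\zeta$ for each orbit.
Since $K_\zeta$ fixes the regular element $\sum_jX_j$ of $\mf{a}_0$, we have $K_\zeta\subset M$.

For an $M$-equivariant coherent sheaf $\mathcal{F}$ on the reduced variety $\mathcal{N}$, put
\[
	\iota_\zeta(\mathcal{F}) = \sum_i(-1)^i[\Tor_i^{\mathcal{O}_{\mathcal{N},\zeta}}(\mathcal{F}_\zeta,\C)]\in R(K_\zeta).
\]
The sum is finite and additive in $\mathcal{F}$, since $\mathcal{N}$ is smooth at $\zeta$.
By d\'evissage, $\iota_\zeta$ extends to an additive function of the $M$-equivariant coherent sheaves on $(\mf{g}/\mf{k})^*$ supported in $\mathcal{N}$.
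On $K_\C$-equivariant sheaves, the functions $\iota_\zeta$ give the restriction to $\mathcal{N}^\circ$.

Let $V^0\subset V$ be a finite-dimensional $K$-stable generating subspace, and filter $V$ by $U_l(\mf{g})V^0$.
Then $\gr V$ is a $K_\C$-equivariant coherent sheaf supported in $\mathcal{N}$.
By the Iwasawa decomposition, $U_l(\mf{g})V^0 = U_l(\mf{a}\oplus\mf{n})V^0$ and $\mf{a}\oplus\mf{n}\simeq\mf{g}/\mf{k}$.
So $\gr V$ and $\gr V'$ come from two $M$-stable good filtrations on the same $U(\mf{a}\oplus\mf{n})$-module.
By the usual comparison of good filtrations (cf.~\cite[Proposition~2.2]{V91}), they have finite $M$-stable filtrations with the same subquotients.
Therefore $\iota_\zeta(\gr V) = \iota_\zeta(\gr V')$ for all $\zeta$.

It follows that the $K_\C$-equivariant class $[\gr V] - [\gr V']$ vanishes on $\mathcal{N}^\circ$.
By the localization sequence, it is a sum $c_1 + \dots + c_m$, where $c_j$ comes from $\prod_{l\ne j}\mathcal{N}_l$.
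All these classes have finite $K$-multiplicities.
The Koszul complex of $\bigoplus_{l\ne j}\mf{s}_l$ shows that the product of $\prod_{l\ne j}\delta_l$ with the formal $K$-character of $c_j$ is a finite virtual character $p_j$.
This proves the required identity with the $K$-character of $Y$ in place of $\ch_Y$.
By a theorem of Harish-Chandra~\cite{HC56}, the $K$-character is a distribution on $K$ which agrees with $\ch_Y$ on the elements regular in $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:restriction}]
Let $V\simeq V'$ as $(\mf{p},M)$-modules and put $Y = [V] - [V']$.
We prove $Y = 0$ by induction on $\#\Pi$.
If $\Pi = \emptyset$, then $(\mf{p},M) = (\mf{g},K)$ and there is nothing to prove.
By Lemma~\ref{lem:primary}, we may assume that $Y$ has an infinitesimal character.
For $\Theta\subsetneq\Pi$, the modules $r^i_\Theta(V)$ and $r^i_\Theta(V')$ are isomorphic as $(\mf{p}\cap\mf{l}_\Theta,M)$-modules.
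Hence $\chi_\Theta(Y) = 0$ by the inductive hypothesis.

Suppose that $Y\ne0$, and take $\varphi\ne0$ as in Lemma~\ref{lem:elliptic}.
By part (3) of that lemma we can apply Lemma~\ref{lem:K-character}, and we get
\[
	\varphi(X) = \sum_{j = 1}^m\frac{p_j(z\exp X)\prod_{\alpha > 0}(e^{\alpha(X)/2} - e^{-\alpha(X)/2})}{\prod_{l\ne j}\delta_l(\exp X)}.
\]
Choose a non-compact root $\beta_j$ of $\mf{g}_j$ for each $j$, and put $\mf{t}^{(j)} = \mf{t}_0\cap\bigcap_{l > j}\ker\beta_l$.
Near a general point of $\mf{t}^{(0)}$, the function $\delta_l(\exp X)$ is $\beta_l(X)^2$ times a unit.
So each summand has a Laurent expansion in $\beta_1,\dots,\beta_m$.
The $j$-th summand contains only positive powers of $\beta_j$, because its numerator vanishes on $\ker\beta_j$.
Hence the constant term of $\varphi$ is zero, that is, $\varphi$ vanishes on $\mf{t}^{(0)}$.

Assume that $\varphi$ vanishes on $\mf{t}^{(j - 1)}$.
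Its restriction to $\mf{t}^{(j)}$ is an analytic eigenfunction of the Laplacian of $\mf{t}\cap\mf{g}_j$, and it is invariant under $s_{\beta_j}$ by Lemma~\ref{lem:elliptic} (2).
So it has zero Cauchy data on the non-characteristic hyperplane $\mf{t}^{(j - 1)}$, and it is zero.
Inductively, $\varphi$ vanishes on $\mf{t}^{(m)} = \mf{t}_0$.
This contradiction proves the theorem.
\end{proof}

\end{document}
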